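\documentclass{amsart}
\usepackage{amssymb,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ti}{\tilde}
\newcommand{\ol}{\overline}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Toda Shock Problem in the Energy Norm]{Long-Time Asymptotics for the Toda Shock Problem: Convergence in the Energy Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

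\begin{abstract}
We study the Toda shock problem with non-overlapping background spectra for all initial data which differ from a step by a square summable sequence. Away from the solitons, the solution satisfies the equations of the modulated two band wave up to an error whose $\ell^2$ norm over the whole lattice tends to zero. All five regions, their boundaries, and both leading fronts are included. Thus the shock absorbs all radiation of finite energy. Earlier results were pointwise, were confined to closed subsectors, and required exponential decay. The proof rests on a Killip--Simon sum rule whose weight follows the Whitham modulation.
\end{abstract}

\maketitle

\section{Introduction}

When two halves of a Toda chain collide, an expanding zone of oscillations forms between them. It was observed numerically in \cite{hs,hfm}. Venakides, Deift, and Oba \cite{vdo} identified the period two motion at its center (see also \cite{ka}), Bloch and Kodama \cite{bk} described the zone by Whitham's equations (see also \cite{bck}), and the soliton train at its front was studied in \cite{bek}. Egorova, Michor, and Teschl \cite{emt} divided the $(n,t)$ half-plane into five regions and derived the leading term in each of them from a model Riemann--Hilbert problem. Their formulas were justified in \cite{empt}, with error $O(t^{-1})$ on closed subsectors of the modulation region, and in \cite{em}, with exponentially small error on closed subsectors of the middle region. These three papers assume that the data approach the backgrounds exponentially fast. On a constant background polynomial decay is known to suffice \cite{kt,lyz}. Slowly varying and random data have been treated at the level of local averages \cite{dm,an}.

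Two questions remain. What happens if the perturbation of the step merely has finite energy, so that Jost solutions need not exist? And does the solution converge in the energy norm? Pointwise convergence does not answer the second question, since the shock occupies about $t$ sites. On a constant background, for instance, radiation decays pointwise but keeps its energy forever. Our aim is to answer both questions.

We consider the Toda lattice
\be\label{tl}
\dot b(n,t)=2\big(a(n,t)^2-a(n-1,t)^2\big),\quad \dot a(n,t)=a(n,t)\big(b(n+1,t)-b(n,t)\big),
\ee
with $a(n,0)>0$ and
\be\label{ini}
\sum_\pm\sum_{\pm n>0}\big(|a(n,0)-a_\pm|^2+|b(n,0)-b_\pm|^2\big)<\infty ,\qquad a_\pm>0.
\ee
The background spectra $I_\pm=[b_\pm-2a_\pm,b_\pm+2a_\pm]$ are located as follows:
\be\label{bands}
I_-=[E_0,E_1],\qquad I_+=[E_2,E_3],\qquad E_1<E_2 .
\ee
Nothing else is assumed. There may be infinitely many eigenvalues, and embedded singular spectrum is allowed.

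Whitham theory attaches to each $\xi=n/t$ the set $E(\xi)=[E_0,\ga(\xi)]\cup[\ga_1(\xi),E_3]$, which we recall in Section~\ref{sec:g}. It equals $I_-\cup I_+$ in the middle region $[\xi_{cr,1}',\xi_{cr}']$. Across the modulation region $[\xi_{cr}',\xi_{cr}]$ the left band shrinks to a point, and across $[\xi_{cr,1},\xi_{cr,1}']$ the right band does. Put $R=(\la-E_0)(\la-\ga)(\la-\ga_1)(\la-E_3)$ and define $c_j=c_j(\xi)$ by
\[
R^{1/2}(\la)=\la^2-c_1\la+c_2+c_3\la^{-1}+c_4\la^{-2}+\dots,\qquad \la\to\infty .
\]
The two band solutions with spectrum $E(\xi)$ are the solutions for which the following three expressions vanish and the point $c_1-b(n)$ lies in the closed gap:
\be\label{Q}
\begin{aligned}
Q_1&=a(n-1)^2+a(n)^2+b(n)^2-c_1b(n)+c_2,\\
Q_2&=2a(n)^2\big(b(n)+b(n+1)-c_1\big)+c_3,\\
Q_3&=2a(n)^2\big(b(n)b(n+1)-a(n)^2-c_2\big)+c_4 .
\end{aligned}
\ee
Let $Q(n,t)\in\R^3$ be their value on the solution of \eqref{tl}--\eqref{bands}, with $\xi=n/t$. If there is no discrete spectrum, our main result (Theorem~\ref{thm1}) reads
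\be\label{main}
\lim_{t\to\infty}\ \sum_{n\in\Z}|Q(n,t)|^2=0 .
\ee
In general, \eqref{main} holds after omitting windows around the solitons. The number and the lengths of these windows may grow arbitrarily slowly, and none is needed in the modulation regions. Theorem~\ref{thm2} turns \eqref{main} into a statement on distances: the squared distances from the solution to two band waves, summed over $n$, tend to zero. For this conclusion condition \eqref{ini} is also necessary (Remark~\ref{rem}).

The convergence is orbital: the phase of the wave is a free modulation parameter. We give neither a formula for the phase nor a rate. For exponentially decaying data both are available, in the subsectors mentioned above, from \cite{empt,em}.

The proof does not use a Riemann--Hilbert problem. We take the $g$-function from \cite{emt} and show in Section~\ref{sec:growth} that it gives the logarithms of the Weyl solutions up to $o(\sqrt t)$. This is a quantitative form of the Lax--Levermore asymptotics \cite{ll,vdo}, and it is just accurate enough for \eqref{main}. In Section~\ref{sec:sum} we introduce a version of the Killip--Simon energy \cite{ks} whose weight depends on $n/t$. We show that in the limit no small $\ell^2$ perturbation of the solution can lower it. Its gradient therefore tends to zero in $\ell^2$, and this gradient contains \eqref{Q}.

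Several tools are borrowed. Sum rules and the semicontinuity of entropy come from \cite{ks}. They were used to control $\ell^2$ distances to a fixed isospectral torus in \cite{dks,yu}. Lemma~\ref{lem:car} adapts Carmona's formula \cite{ca} to the Toda flow, and \eqref{Phi} is a relative of the Mhaskar--Saff functional \cite{st}. The passage to limits of shifted operators follows the spirit of \cite{re}.

\section{Elements of spectral theory}

We write $\la=x+\I y$ and $dA=dx\,dy$. Constants $C,c>0$, and those implied by $\lesssim$ and $\asymp$, are independent of $n$, $t$, and $\ga$. The time $t$ is large.

\subsection{Weyl solutions}
The Jacobi operators
\[
(H(t)u)(n)=a(n-1,t)u(n-1)+b(n,t)u(n)+a(n,t)u(n+1)
\]
are unitarily equivalent and have essential spectrum $I_-\cup I_+$. Let $\la_j$ be the eigenvalues outside this set and $s_j$ their distances to it. Let $H_{>n}$, $H_{<n}$ be the half-line restrictions. The set $\mathcal P$ of discrete eigenvalues of $H(0)$, $H_{>0}(0)$, and $H_{<0}(0)$ accumulates at most at the points $E_i$.

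Let $u_\pm(\la,n,t)$ be the solutions of $Hu=\la u$ which are square summable near $\pm\infty$, satisfy $u_\pm(\la,0,0)=1$, and evolve by $\dot u(n)=a(n)u(n+1)-a(n-1)u(n-1)$. This evolution is unitary on $\ell^2(\Z)$. It preserves the spectral equation, square summability near either end, holomorphy in $\la$, and the Wronskian $W(v,u)=a(n)(v(n)u(n+1)-v(n+1)u(n))$; see \cite[Ch.~12]{tjac}. Thus $u_\pm$ is meromorphic off $I_\pm$ with poles in $\mathcal P$, and for fixed $n,t$
\be\label{infty}
\log|u_\pm|=\mp(t\re\la+n\log|\la|)+O(1),\qquad\la\to\infty .
\ee
Let $G(\la,n,m)$ be the kernel of $(H(t)-\la)^{-1}$ and put
\[
M_\pm=\mp\frac{a(n)u_\pm(n+1)}{u_\pm(n)},\quad G_n=G(\la,n,n)=\frac{-1}{M_++M_-},\quad B_n=2a(n)G(\la,n,n+1)-1 .
\]
Then $M_\pm$ and $G_n$ are Herglotz functions, and on bounded sets
\be\label{herg}
|M_\pm|\lesssim|y|^{-1},\qquad |y|\lesssim|G_n|\lesssim|y|^{-1}.
\ee
At a positive distance from the spectrum, $G(\la,n,m)$ decays exponentially in $|n-m|$, uniformly in $t$ (the Combes--Thomas estimate).

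Fix open rectangles $D^1\Subset D^2\Subset D^3$, symmetric about $\R$, such that $[-\|H\|-1,E_1]\subset D^1$, $\ol{D^3}\cap I_+=\emptyset$, and $\ol{D^3}\setminus D^1$ does not meet $\mathcal P$. Choose rectangles $D_+^j$ around $[E_2,\|H\|+1]$ in the same way, so that $\ol{D^3}\cap\ol{D^3_+}=\emptyset$ and $\sigma(H)\subset D^1\cup D^1_+$.

\begin{lemma}\label{lem:UV}
Near $\ol{D^3}$ there are solutions $U\propto u_+$, $V\propto u_-$, and $S$, and a finite measure $\mu$ on $D^3\cap\R$ independent of $n,t$, with the following properties.
\begin{enumerate}[(i)]
\item $U$ and $S$ are holomorphic and real on $\R$, $W(S,U)=1$, and $G_n=U(n)V(n)$. Moreover, $V=S+\mathfrak mU$, where $\mathfrak m(\la)-\int(x-\la)^{-1}d\mu(x)$ is holomorphic in $D^3$.
\item On $D^3\cap\R$ the spectral measure of $H(t)$ at the site $n$ is $U(x,n,t)^2d\mu(x)$. The zeros of $U(\cdot,n,t)$ are the eigenvalues of $H_{>n}(t)$.
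\item $|U|\asymp|u_+|$ and $|V|\asymp|u_-|$ on compact sets disjoint from $I_-\cup\mathcal P$.
\item The density $w$ of the absolutely continuous part of $\mu$ satisfies
\[
\ell(x):=|\log w(x)|\sqrt{(x-E_0)(E_1-x)}\in L^1(I_-),\qquad\text{and}\qquad\sum_js_j^{3/2}<\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply $u_+$ by the polynomial which removes its poles in $\ol{D^3}$, and call the result $U$. At $t=0$ the functions $U(0)$, $U(1)$ have no common zero, so $S$ can be found by interpolation. Normalize $V$ by $W(V,U)=1$. The identities $G_n=U(n)S(n)+\mathfrak mU(n)^2$ for $n=0,1$, $t=0$ show that $\mathfrak m$ has the stated form. Now (i)--(iii) follow.

By \cite[Thm.~1]{ks}, a half-line Jacobi matrix whose coefficients differ from constants by $\ell^2$ sequences satisfies the two conditions in (iv), with its own spectral density, band, and eigenvalues. Apply this to $H_{<0}(0)$ and $H_{>0}(0)$. On $I_-$ we have $\pi U(0)^2w=\im M_-\,|G_0|^2$, and $\log|G_0|$, $\log|U(0)|$ are integrable. Finally, a finite rank perturbation changes the eigenvalue count in a gap by a bounded amount.
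\end{proof}

The reflection
\be\label{refl}
a(n)\mapsto a(-n-1),\qquad b(n)\mapsto-b(-n)
\ee
preserves \eqref{tl}--\eqref{bands} and interchanges the roles of the two bands. So the lemma has a counterpart near $I_+$, with $U_+\propto u_-$ and $V_+\propto u_+$. We extend $\ell$ to $I_+$ accordingly.

We need two standard continuity properties (cf.\ \cite[Sec.~5]{ks}).

\begin{lemma}\label{lem:cont}
{\rm(i)} If Herglotz functions $M_k$ converge locally uniformly to $M\not\equiv0$, then $\log|M_k(x+\I0)|\to\log|M(x+\I0)|$ weakly in $L^3_{loc}(\R)$.

{\rm(ii)} If $\mu_k\to\mu_\infty$ weakly on a compact interval and $0\le\sigma_k\to\sigma$ in $L^{3/2}$, then the densities satisfy $\limsup\int\sigma_k\log\mu_k'\le\int\sigma\log\mu_\infty'$.
\end{lemma}

\begin{proof}
Part (i) follows from $0\le\arg M_k\le\pi$ and the $L^3$ boundedness of the Hilbert transform. For (ii), integrate $\sigma_k\log\mu_k'\le\theta\mu_k'-\sigma_k+\sigma_k\log(\sigma_k/\theta)$, pass to the limit, and minimize over continuous $\theta>0$.
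\end{proof}

\subsection{Positions of the solitons}
Let $\psi_j(\cdot,t)$ be the normalized eigenvector for $\la_j$, and let $n_j(t)$ be a site where $|\psi_j|$ is maximal. The Combes--Thomas estimate for the eigenprojection gives $|\psi_j(n,t)|\le C_j\E^{-|n-n_j(t)|/C_j}$. We say that sets $A_t\subset\Z$ \emph{avoid the solitons} if
\[
\dist(A_t,n_j(t))\to\infty\quad\text{as }t\to\infty,\quad\text{for each fixed }j .
\]
This property survives if we add to $A_t$ all sites within a fixed distance.

\section{$g$-function and comparison functions}\label{sec:g}

\subsection{Boundaries of regions}
For $\ga\in[E_0,E_1]$ take $R$ with $\ga_1=E_2$ and define, as in \cite{emt},
\be\label{g}
g(\la)=-\int_{E_3}^\la\frac{(\zeta-\nu)(\zeta-\ga)}{R^{1/2}(\zeta)}\,d\zeta,\qquad \xi(\ga)=\frac{E_0+E_2+E_3-\ga}2-\nu .
\ee
Here $\nu$ is chosen so that the integral over the gap $(\ga,E_2)$ vanishes. The function $h=\re g$ is single valued, and $h=-\re\la-\xi\log|\la|+O(1)$ at infinity. The next lemma is essentially contained in \cite[Sec.~3]{emt}; a short proof is given in Appendix~\ref{app}.

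\begin{lemma}\label{lem:g}
The map $\ga\mapsto\xi(\ga)$ is a decreasing homeomorphism of $[E_0,E_1]$ onto an interval $[\xi_{cr}',\xi_{cr}]$, and its inverse $\ga(\xi)$ is Lipschitz. We have $\ga+c\le\nu\le E_2-c$. The function $h$ vanishes on $[E_0,\ga]\cup I_+$, is positive on $(-\infty,E_0)$, and is negative on the rest of $\R$. For $\xi<\xi_{cr}$, $-\pa_\xi h$ is the Green function of the complement of $[E_0,\ga]\cup I_+$ with pole at infinity.
\end{lemma}

Set $\ga(\xi)=E_1$ for $\xi\le\xi_{cr}'$ and $\ga(\xi)=E_0$ for $\xi\ge\xi_{cr}$. The reflection \eqref{refl}, which sends $(\la,\xi)$ to $(-\la,-\xi)$, produces the function $\ga_1(\xi)$. It decreases from $E_3$ to $E_2$ on $[\xi_{cr,1},\xi_{cr,1}']$ and is constant on either side. One has $\xi_{cr,1}'<\xi_{cr}'$.

\subsection{Scales}
In the rest of this section and in Section~\ref{sec:growth}, $\ga\in[E_0,E_1]$, $\xi=\xi(\ga)$, and $n=t\xi+O(1)$. By Lemma~\ref{lem:UV}(iv), the increasing function
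\[
\varrho(\delta)=\sup_{x_0\in\R}\int\min\Big(1,\frac\delta{|x-x_0|}\Big)\ell(x)\,dx+\sum_js_j^{3/2}\min\Big(1,\frac\delta{s_j}\Big)
\]
tends to zero with $\delta$. Put
\[
\eta=\varrho(t^{-3/8})^{1/4}+\frac1{\log t},\qquad l=\ga-E_0,\qquad l_*=\max(l,t^{-3/8}),\qquad L=\log(\E+l_*^{-1}).
\]
We speak of the \emph{inner case} if $l\ge t^{-3/8}$ and of the \emph{front case} otherwise. Define
\[
\delta=\begin{cases}\eta\,t^{-1/2}l^{-1/4}&\text{in the inner case},\\ t^{-3/8}&\text{in the front case},\end{cases}\qquad\quad\eps=t\delta L .
\]
One checks directly that $\delta L=o(l)$ in the inner case, and that
\be\label{scales}
\frac{t^{-1/2}}{\log t}\lesssim\delta\le t^{-3/8},\qquad\varrho(\delta)=o\big(t\delta^2\sqrt{l_*}\big),\qquad\int_{E_0}^{E_1}\frac{\eps^2L^2}t\,d\ga\to0 .
\ee
Since $E_1-x\gtrsim(\ga-x)/l$ on $[E_0,\ga]$, in the inner case we have
\be\label{rough}
\int_{E_0+\delta}^{\ga-\delta}\frac{|\log w|\,dx}{\sqrt{(x-E_0)(\ga-x)}}\lesssim\frac1{\sqrt l}\int_{E_0+\delta}^{\ga-\delta}\Big(\frac{\ell}{x-E_0}+\frac{\ell}{\ga-x}\Big)dx\lesssim\frac{\varrho(\delta)}{\delta\sqrt l}=o(t\delta).
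\ee

\subsection{Comparison functions}
Let $q(\la)=(\nu-\la)((E_2-\la)(E_3-\la))^{-1/2}$, with the root positive to the left of $E_2$. Near $\ol{D^3}$ put
\[
h(\la;\alpha,\beta)=-\re\int_\beta^\la q(\zeta)\sqrt{\frac{\zeta-\beta}{\zeta-\alpha}}\,d\zeta ,\qquad\alpha\le\beta .
\]
This function is harmonic off $[\alpha,\beta]$ and vanishes on it, and $h=h(\cdot\,;E_0,\ga)$.

\begin{lemma}\label{lem:hab}
Let $|\alpha-E_0|+|\beta-\ga|\lesssim\delta$. Then $h(\cdot\,;\alpha,\beta)=h+O(\delta L)$ on compact subsets of $\ol{D^3}\setminus I_-$, and
\be\label{neg}
h(x;\alpha,\beta)\asymp-(x-\beta)^{3/2}(x-\alpha)^{-1/2},\qquad\beta<x\in\ol{D^3}.
\ee
\end{lemma}

\begin{proof}
To differentiate with respect to one endpoint, take the other as the lower limit of integration. This bounds both derivatives by $C\log(\E+(\beta-\alpha)^{-1})$ and proves the first claim. Near $\beta$, \eqref{neg} holds because $q\asymp1$ there. Farther away it follows from $h<0$ on $(\ga,E_2)$ and compactness.
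\end{proof}

The next function also takes care of the eigenvalues below $E_0$. At most $\varrho(\delta)\delta^{-3/2}$ of them lie below $E_0-\delta$. By averaging we can therefore choose $\alpha\in[E_0-2\delta,E_0-\delta]$ such that
\be\label{avg}
\sum_{\la_j<\alpha}(\alpha-\la_j)^{-1/2}\lesssim\varrho(\delta)\delta^{-2}=o\big(t\sqrt{l_*}\big).
\ee
Let $0\le s\lesssim\delta L$, with $s=0$ in the front case. Put $\beta=\ga(\xi+s)$, take $q$ for the parameter $\xi+s$, and define
\[
k_s(\la)=-\re\int_\beta^\la\Big(tq(\zeta)-\sum_{\la_j<\alpha}\frac{\kappa_j}{\zeta-\la_j}\Big)\sqrt{\frac{\zeta-\beta}{\zeta-\alpha}}\,d\zeta,\qquad\kappa_j=\sqrt{\frac{\alpha-\la_j}{\beta-\la_j}} .
\]

\begin{lemma}\label{lem:k}
The function $k_s$ is subharmonic near $\ol{D^3}$ and has the following properties.
\begin{enumerate}[(i)]
\item $k_s=\log|\la-\la_j|+O(1)$ near each $\la_j<\alpha$, and $k_s=0$ on $[\alpha,\beta]$. For $x>\beta$, $k_s(x)\asymp-t(x-\beta)^{3/2}(x-\alpha)^{-1/2}$.
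\item $|\nabla k_s|\lesssim t|\la-\alpha|^{-1/2}$ for $\re\la\ge\alpha-t^{-2}$.
\item $k_s=th(\cdot,\xi+s)+O(\eps)$ and $|\nabla k_s|\lesssim t$ on compact sets disjoint from $I_-\cup\mathcal P$.
\item In the inner case, $k_s(x+\I y)\ge ct\sqrt\delta\,y$ for $E_0-\frac\delta2\le x\le\beta-\frac\delta2$ and $0\le y\le c\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residue of $k_s$'s differential at $\la_j$ is $1$. Since $\beta-\alpha\gtrsim l_*$, \eqref{avg} shows that the sum in the integrand is $o(t)$ for $\re\zeta\ge\alpha-t^{-2}$. Hence the bracket is $\asymp t$ near $[\alpha,\beta]$. This gives subharmonicity, (ii), and (iv), and together with \eqref{neg} it gives (i). On the sets in (iii), integration along a path which leaves $\beta$ to the right bounds the $j$-th term by $C\kappa_jL$. Finally, $\sum\kappa_j\lesssim\varrho(\delta)/(\delta\sqrt{l_*})=o(t\delta)$.
\end{proof}

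\section{Growth of the Weyl solutions}\label{sec:growth}

\subsection{Two maximum principles}
Let $D\subset D^3$ be an ellipse or a rectangle containing $I_-$, with $\pa D\cap\mathcal P=\emptyset$.

\begin{lemma}\label{lem:max}
{\rm(A)} Let $[\alpha,\beta]\subset I_-$ and $\la\in D$, where $\beta-\alpha$ and $\dist(\la,[\alpha,\beta])$ are at least $1/t$. Then
\[
\log|U(\la)|\le th(\la;\alpha,\beta)+m\,\omega(\la)+\frac12\int_\alpha^\beta|\log w|\,d\omega_\la+C\log t .
\]
Here $m=\max_{\pa D}(\log|U|-th(\cdot\,;\alpha,\beta))_+$, $\omega$ is the harmonic measure of $\pa D$ in $D\setminus[\alpha,\beta]$, and $\omega_\la$ is the harmonic measure of $\ol\C\setminus[\alpha,\beta]$ at $\la$.

{\rm(B)} Let $k$ be subharmonic near $\ol D$, with $|\nabla k|\lesssim t$ near $\pa D$. Suppose that at each $x\in\supp\mu\cap D$ either $k=\log|\la-x|+O(1)$ near $x$, or $k\le C$ within distance $t^{-2}$ of $x$. Then, for $\la\in D$,
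\[
\log|V(\la)|+k(\la)\le\max_{\pa D}(\log|V|+k)_++C\log t-\log\dist(\la,\supp\mu).
\]
\end{lemma}

\begin{proof}
(A) The function $\log|U|-th(\cdot\,;\alpha,\beta)$ is subharmonic in $D\setminus[\alpha,\beta]$. On $[\alpha,\beta]$ it is at most $\frac12|\log w|+\frac12\log_+(U^2w)$. We have $\int U^2w\le1$, and the density of $\omega_\la$ has $L^{4/3}$ norm at most $t^C$. Now use $\log_+X\le N\log t+4(X/t^N)^{1/4}$ with large $N$ and H\"older's inequality.

(B) Fix $\la$. By the Ohsawa--Takegoshi theorem \cite{ot} for a point in a bounded planar domain, there is a function $\varphi$, holomorphic in a fixed neighborhood of $\ol D$, with $|\varphi(\la)|=\E^{k(\la)}$ and $\iint|\varphi|^2\E^{-2k}dA\le C$. It vanishes at the logarithmic poles of $k$. By the mean value inequality, $|\varphi|\lesssim t^2$ on $\supp\mu\cap D$ and $|\varphi|\lesssim t^2\E^k$ on $\pa D$. Therefore $\int_D|\varphi U|\,d\mu\lesssim t^2$. By Lemma~\ref{lem:UV}(i), the function $\varphi V(\zeta)-\int_D(x-\zeta)^{-1}\varphi U\,d\mu(x)$ is holomorphic in $D$. Apply the maximum principle to it.
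\end{proof}

In (A) we will average over $\alpha\in[E_0+\delta,E_0+2\delta]$ and $\beta\in[\ga-2\delta,\ga-\delta]$. Up to a constant factor, this replaces the weight $((x-\alpha)(\beta-x))^{-1/2}$ in $d\omega_\la$ by the weight in \eqref{rough}. In the front case we replace (A) by the ordinary maximum principle for $\log|U|-th(\cdot\,;\ga,\ga)$, which is subharmonic in all of $D$.

\subsection{Away from the spectrum}

\begin{lemma}\label{lem:LL}
On compact subsets of $\C\setminus(I_-\cup I_+\cup\mathcal P)$ we have
\[
\log|u_\pm(\la,n,t)|\le\pm th(\la)+C\eps .
\]
\end{lemma}

\begin{proof}
Surround $I_\pm$ by two thin ellipses with foci at its endpoints, an inner one $\Gamma_\pm'$ and an outer one $\Gamma_\pm$. Choose them so that the compact set lies outside and the closed rings between them avoid $\mathcal P$. Fix a sign and put $\phi=\log|u_\pm|\mp th$. By \eqref{infty}, $\phi$ is subharmonic outside the inner ellipses, including at infinity, after we subtract bounded multiples of Green functions with poles at $\infty$ and at finitely many points of $\mathcal P$. So it suffices to bound $m=\max_{\Gamma_-\cup\Gamma_+}\phi$. Assume $m>0$. We claim that
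\be\label{two}
\max_{\Gamma_-'}\phi\le m+C\eps,\qquad\max_{\Gamma_+'}\phi\le m+C\eps-c\min(m,t).
\ee
Seen from $\Gamma_\pm$, the curve $\Gamma_+'$ has harmonic measure at least $c$. Hence \eqref{two} gives $\min(m,t)\lesssim\eps$, and $m\lesssim\eps$ because $\eps=o(t)$.

The first inequality in \eqref{two} follows for $u_+$ from (A), Lemma~\ref{lem:hab}, and \eqref{rough}. For $u_-$ it follows from (B) with $k=k_0$.

For the second, note that near $I_+$ we have $-h=h_+(\cdot\,;E_2,E_3)$, where
\[
h_+(\la;\alpha,\beta)=\re\int_\beta^\la\frac{q_+(\zeta)\,d\zeta}{\sqrt{(\zeta-\alpha)(\zeta-\beta)}},\qquad q_+=(\zeta-\nu)\sqrt{\frac{\zeta-\ga}{\zeta-E_0}}\ge c\ \text{ on }I_+ .
\]
Moving $\alpha,\beta$ by $O(\delta)$ changes $h_+$ by $O(\delta)$ on the ring. For $u_-\propto U_+$ use the counterpart of (A), with $I_+$ shortened by about $\delta$ at both ends. The integral is $O(\varrho(\delta)/\delta)=O(\eps)$, and $\omega\le1-c$ on $\Gamma_+'$. This proves the claim for $u_-$.

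For $u_+\propto V_+$, lengthen $I_+$ at both ends by an amount between $\delta$ and $2\delta$, to an interval $[\alpha,\beta]$ for which the analogue of \eqref{avg} holds. Let $\mathfrak g$ be the Green function of $\ol\C\setminus[\alpha,\beta]$ and put
\[
k=th_+(\cdot\,;\alpha,\beta)-\sum_j\mathfrak g(\cdot,\la_j)-m'\mathfrak g(\cdot,\infty),\qquad m'=c\min(m,t).
\]
The sum runs over the eigenvalues inside $\Gamma_+$ and outside $[\alpha,\beta]$. On $[\alpha,\beta]$ the Riesz measure of $k$ is the arcsine measure times
\[
tq_+(x)-m'-\sum_j\frac{\sqrt{(\la_j-\alpha)(\la_j-\beta)}}{|x-\la_j|}\ge tq_+(x)-m'-o(t)>0 .
\]
So (B) applies. On the ring, $\sum\mathfrak g(\cdot,\la_j)\lesssim\varrho(\delta)/\delta\lesssim\eps$. Up to $O(\delta)$, the function $\mathfrak g(\cdot,\infty)$ equals constants $\rho'<\rho$ on $\Gamma_+'$ and $\Gamma_+$. Thus (B) gives $\phi-m'\rho'\le m-m'\rho+C\eps$ on $\Gamma_+'$, as required.
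\end{proof}

Since $UV=G_n$, Lemma~\ref{lem:LL} and \eqref{herg} imply
\be\label{L1}
\iint_{D^3\setminus D^1}\big|\log|U|-th\big|\,dA\lesssim\eps .
\ee
They also show that $U$ has $O(t)$ zeros in $D^2$, and that after removing these zeros $\log|U|$ has gradient $O(t)$ in $D^1$.

We will use the Christoffel--Darboux formula
\be\label{CD}
\sum_{m>n}U(x,m)^2=U(n)\,\pa_x\big(M_+U(n)\big)-M_+U(n)\,\pa_xU(n).
\ee
The function $M_+U(n)=-a(n)U(n+1)$ is holomorphic. By \eqref{herg}, the submean inequality for its logarithm, and Cauchy's estimate, the left side of \eqref{CD} is at most $Cd^{-2}\max_{|\la-x|\le d}|U(\la,n)|^2$ for small $d>0$.

\begin{lemma}\label{lem:sol}
If $\la_j<E_0$, then $\sum_{m\le n}\psi_j(m,t)^2\to0$. If $\la_j>E_1$, then $\sum_{m>n}\psi_j(m,t)^2\to0$. In particular, the sets $\{n:\xi_{cr}'\le n/t\le\xi_{cr}\}$ avoid the solitons.
\end{lemma}

\begin{proof}
Let $\la_j>E_1$. Then $h(\la_j)<0$, so $u_+$ is exponentially small on a small circle around $\la_j$. Remove a possible pole of $u_+$ at $\la_j$. Its value at $\la_j$ is then an eigenvector whose norm is independent of $t$. Now apply \eqref{CD} to it. For $\la_j<E_0$ use $u_-$ and $h(\la_j)>0$.
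\end{proof}

\subsection{On the band}
From now on let $s=C_1\delta L$ in the inner case and $s=0$ in the front case. Put $k=k_s$ and $\beta=\ga(\xi+s)$, so that $0\le\ga-\beta\lesssim\delta L$. On $\pa D^2$ we have $\pa_\xi h\le-c$. Hence, for large $C_1$, Lemmas~\ref{lem:k} and \ref{lem:LL} give $\log|V|+k\le0$ on $\pa D^2$ in the inner case. By (B),
\be\label{Vup}
\log|V|\le-k+C\log t-\log|y|\qquad\text{in }D^1\setminus\R .
\ee
In the front case the same holds with an additional term $C\eps$.

\begin{lemma}\label{lem:car}
Fix $\tau$ with $\im\tau>0$ and let
\[
d\mu_\tau=\frac{\im\tau\,dx}{\pi\,U(x,n,t)^2\,|\tau+M_+(x)|^2} .
\]
In the inner case, $\mu_\tau([E_0,\beta-\delta])\le C$. For fixed $\ga>E_0$, $\mu_\tau\to\mu$ vaguely on $(E_0,\ga)$.
\end{lemma}

\begin{proof}
Put $U_\tau=\tau U(n)-a(n)U(n+1)=(\tau+M_+)U(n)$, and define $V_\tau$, $S_\tau$ in the same way. The function $U_\tau$ has no zeros for $y\ge0$. On $\R$ we have $\im(S_\tau\ol{U_\tau})=-\im\tau$, because $W(S,U)=1$. Thus $Z=V_\tau/U_\tau=\mathfrak m+S_\tau/U_\tau$ has the distributional boundary value $\im Z=\pi(\mu-\mu_\tau)$. By \eqref{herg} and \eqref{Vup},
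\[
|Z|=\frac{|V|^2}{|G_n|}\,\frac{|\tau-M_-|}{|\tau+M_+|}\le t^Cy^{-4}\E^{-2k},\qquad y>0 .
\]
Let $\varphi$ be supported in $[E_0-\frac\delta2,\beta-\frac\delta2]$, with $|\varphi^{(j)}|\le C_j\delta^{-j}$. Take its almost analytic extension $\varphi_N$ of order $N$, cut off smoothly in $y_0\le y\le2y_0$, where $y_0=t^{-3/5}$. By Stokes' formula,
\[
\pi\Big|\int\varphi\,d(\mu-\mu_\tau)\Big|\le2\iint_{y>0}|Z\,\bar\pa\varphi_N|\,dA .
\]
For $y\le y_0$ we have $k\ge0$ and $|\bar\pa\varphi_N|\lesssim\delta^{-1}(y/\delta)^N$, with $y_0/\delta\le t^{-1/11}$. For $y\ge y_0$, Lemma~\ref{lem:k}(iv) gives $k\ge t^{1/7}$. So the integral tends to zero if $N$ is large. Both claims follow.
\end{proof}

\subsection{Beyond the moving edge}

\begin{lemma}\label{lem:edge}
There is $r=r(\ga,t)$ with $\delta L\le r\lesssim t^{-1/5}$ and
\be\label{r}
\int_{E_0}^{E_1}tr^2\,d\ga\to0
\ee
such that $U(\cdot,n,t)$ has at most one zero $z\ge\ga+2r$ in $D^2$. At such a zero, the representing measure of $M_+$ has mass at least $c(z-\ga-r)^2$.
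\end{lemma}

\begin{proof}
In the inner case put
\[
T(r)=\int_{E_0}^{\ga-\delta}\frac{|\log w(x)|\sqrt{x-E_0}}{(\ga+r-x)\sqrt{\ga-x}}\,dx ,
\]
and in the front case put $T=0$. Since $T$ decreases, the equation $tr=C_2(\eps+T(r))$ has a unique solution; $C_2$ is a large constant. It satisfies $tr^2\lesssim\eps^2/t+rT(r)$. As $rT(r)\lesssim1/\delta$, we get $r\lesssim t^{-1/5}$. Next use $r/(\ga+r-x)\lesssim\min(1,t^{-1/5}/(\ga-x))$ and Fubini's theorem:
\[
\int_{E_0}^{E_1}rT(r)\,d\ga\lesssim\int_{I_-}|\log w|\sqrt{x-E_0}\,\min\big(t^{-1/10},\sqrt{E_1-x}\big)dx\to0 .
\]
With \eqref{scales} this proves \eqref{r}.

Fix $x_*\in D^3\setminus\ol{D^2}$ to the right of $I_-$ and let $\Delta=[\ga+r,x_*]$. We apply (A), with $D=D^3$, at points $\la$ within $t^{-2}$ of $\ga+r'\in\Delta$. Put $\vartheta=\sqrt{r'/(l+r')}$. Then $m\lesssim\eps$ by Lemma~\ref{lem:LL}, and comparison with the Green function of the interval gives $\omega\lesssim\vartheta$. After averaging, the density of $\omega_\la$ is at most
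\[
\frac{C\vartheta}{\sqrt{(x-E_0)(\ga-x)}}\Big(1+\frac{x-E_0}{\ga+r'-x}\Big),\qquad E_0+\delta<x<\ga-\delta .
\]
Thus \eqref{neg} and \eqref{rough} yield
\[
\log|U(\la)|\le\vartheta\big(-ctr'+C\eps+CT(r)\big)+C\log t\le-t^{1/5}.
\]
In the front case $\log|U|\le-ctr'+C\eps$, with the same conclusion. By \eqref{CD} and Lemma~\ref{lem:UV}(ii), every unit vector $\varphi$ supported in $(n,\infty)$ therefore satisfies $\|\mathbf 1_\Delta(H)\varphi\|^2\le t^{-10}$.

Suppose that $[\ga+2r,\infty)\cap\ol{D^2}=[x_0-d,x_0+d]$ contains two eigenvalues of $H_{>n}$. A normalized combination $\varphi$ of the eigenvectors vanishes at $n+1$. Then $H\varphi=H_{>n}\varphi$ and $\|(H-x_0)\varphi\|\le d$. But $\|(H-x_0)\varphi\|^2\ge(d+r)^2(1-t^{-10})$, a contradiction. Finally, if $\varphi$ is a normalized eigenvector for $z$, the mass in question is $a(n)^2\varphi(n+1)^2=\|(H-z)\varphi\|^2\ge\frac12\dist(z,\R\setminus\Delta)^2$.
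\end{proof}

\section{The modulated sum rule}\label{sec:sum}

\subsection{Definition of the energy}
Let $p$ be holomorphic in $D^3$, continuous on $\ol{D^3}$, and positive on $\ol{D^3}\cap\R$. With roots that are positive to the right of $\ga$, define
\[
F_\ga(\la)=\re\int_\ga^\la p\sqrt{(\zeta-E_0)(\zeta-\ga)}\,d\zeta,\qquad f_\ga=-\pa_\ga F_\ga=\frac12\re\int_\ga^\la p\sqrt{\frac{\zeta-E_0}{\zeta-\ga}}\,d\zeta .
\]
Both functions vanish on $[E_0,\ga]$ and are positive to the right of $\ga$. To the left of $E_0$ we have $F_\ga>0>f_\ga$, and $f_\ga$ is increasing. Fix $0\le\chi\in C_c^\infty(D^2)$ equal to $1$ near $\ol{D^1}$. Let $\Psi_\ga$ be the function $\frac1{2\pi}\Delta(\chi F_\ga)$ on $D^2\setminus D^1$, extended by zero. Then
\[
\frac{\Delta(\chi f_\ga)}{2\pi}=\sigma_\ga\,dx-\pa_\ga\Psi_\ga\,dA,\qquad\sigma_\ga(x)=\frac{p(x)}{2\pi}\sqrt{\frac{x-E_0}{\ga-x}}\,\mathbf 1_{(E_0,\ga)}(x),
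\]
and $\frac1{2\pi}\Delta(\chi F_\ga)=\Psi_\ga\,dA-\big(\int_{E_0}^\ga\sigma_{\ga'}d\ga'\big)dx$. The functions $\pa_\ga\Psi_\ga$ are bounded. As in Lemma~\ref{lem:hab}, their $\ga$-derivative is $O(\log(\E+l^{-1}))$. Green's formula gives
\be\label{Phi}
\Phi_\ga(U):=\iint\pa_\ga\Psi_\ga\log|U|\,dA=\int\sigma_\ga\log|U|\,dx-\sum_{U(z)=0}\chi f_\ga(z).
\ee
These definitions also make sense for $\ga$ slightly larger than $E_1$.

Now evaluate $U$ at the site $n_\ga=\lceil t\xi(\ga)\rceil$ and put
\begin{align*}
Y(\ga)&=-\Phi_\ga(U)-\frac12\int\sigma_\ga\log w\,dx-\sum_{\la_j<E_0}f_\ga(\la_j),\\
\mathcal E&=\int_{E_0}^{E_1}Y(\ga)\,d\ga+\sum_{\la_j<E_0}F_{E_0}(\la_j)+\sum_{\la_j>E_1}\chi F_{E_1}(\la_j).
\end{align*}
Everything converges by Lemma~\ref{lem:UV}(iv). Let $N(x)$ and $N_+(x)$ count the eigenvalues below $x$ of $H$ and of $H_{>n_\ga}$. By \eqref{Phi},
\be\label{Y}
Y=-\frac12\int\sigma_\ga\log(U^2w)\,dx+\sum_{z>\ga,\ U(z)=0}\chi f_\ga(z)+\int_{-\infty}^{E_0}(N-N_+)f_\ga'\,dx .
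\ee
The last two terms are nonnegative, since $N_+\le N$ by the min-max principle. The first is bounded below, because $\int U^2w\le1$.

\subsection{Variation of the energy}
Let finite sets $A_t$ avoid the solitons. Let $v=(v_m,v_m')$ be real, supported in $A_t$, and of $\ell^2$ norm at most a small fixed constant; it may depend on $t$. Define $\ti H$ by
\[
\ti a(m)=a(m,t)\E^{v_m},\qquad\ti b(m)=b(m,t)+v_m' .
\]
Let $\ti U$, $\ti V$ be the solutions for $\ti H$ which agree with $U$ near $+\infty$ and with $V$ near $-\infty$, and put $\mathcal D=W(\ti V,\ti U)$. Then $\ti G_n=\ti U\ti V/\mathcal D$. Since $W(\ti V,\ol{\ti V})=W(V,\ol V)$ on $I_-$, the spectral density of $\ti H$ at $n$ is $\ti U(n)^2\ti w$ with $\ti w=w/|\mathcal D|^2$. Define $\ti Y$ and $\ti{\mathcal E}$ as above for $\ti H$; formula \eqref{Y} remains valid. Finally put
\[
\Lambda_m[\varphi]=\frac1{2\pi\I}\oint_{\pa D^2}p(\la)\sqrt{(\la-E_0)(\la-\ga(m/t))}\,\varphi(\la)\,d\la .
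\]

Since $\ga(\xi)$ is Lipschitz, each set $\{\ga:n_\ga=n\}$ has measure $O(1/t)$. By the Cauchy--Schwarz inequality, for each $c>0$,
\be\label{loc}
\int_{E_0}^{E_1}\sum_m\E^{-c|m-n_\ga|}(|v_m|+|v_m'|)\,d\ga=O(t^{-1/2}).
\ee

\begin{lemma}\label{lem:var}
$\displaystyle\ti{\mathcal E}-\mathcal E=-\sum_m\big(v_m\Lambda_m[B_m]+v_m'\Lambda_m[G_m]\big)+O(\|v\|^2)+o(1)$.
\end{lemma}

\begin{proof}
We have $\mathcal D=\E^{-\sum v_m}\det(1+(\ti H-H)(H-\la)^{-1})$. The determinant is a finite product of rank one determinants. Hence $\log|\mathcal D|$ is a constant plus $\int\re(x_0-\la)^{-1}\,\varsigma(x_0)\,dx_0$, with a bounded spectral shift function $\varsigma$. Write Green's formula for $\chi F_{E_1}$ and $\log|\la-x_0|$, differentiate it in $x_0$, and integrate against $\varsigma$. This gives the sum rule
\[
\iint\Psi_{E_1}\log|\mathcal D|\,dA=\int_{E_0}^{E_1}\!\!\int\sigma_\ga\log|\mathcal D|\,dx\,d\ga+\sum_j\chi F_{E_1}(\ti\la_j)-\sum_j\chi F_{E_1}(\la_j).
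\]
Since $F_{E_1}=F_{E_0}-\int_{E_0}^{E_1}f_\ga\,d\ga$, we obtain
\[
\ti{\mathcal E}-\mathcal E=\iint\Psi_{E_1}\log|\mathcal D|\,dA-\int_{E_0}^{E_1}\!\!\iint\pa_\ga\Psi_\ga\log\Big|\frac{\ti U(n_\ga)}{U(n_\ga)}\Big|\,dA\,d\ga .
\]
Let $\mathcal D_n$ and $G_n^\circ$ belong to the operator in which only the sites $m\ge n$ are perturbed. Then $\ti U(n)/U(n)=\mathcal D_nG_n^\circ/G_n$. The factor $G_n^\circ/G_n$ contributes $o(1)$, by \eqref{loc}, \eqref{herg}, and dominated convergence. The ring $D^2\setminus D^1$ lies at a positive distance from $\sigma(H)$, so there
\[
\log|\mathcal D_n|=\re\sum_{m\ge n}(v_mB_m+v_m'G_m)+O(\|v\|^2).
\]
The same holds for $\mathcal D$, with the sum over all $m$. The total weight of the site $m$ is therefore $\Psi_{E_1}-\int_{n_\ga\le m}\pa_\ga\Psi_\ga\,d\ga=\Psi_{\ga(m/t)}$. By Green's formula, $\iint\Psi_{\ga(m/t)}\re\varphi\,dA=-\Lambda_m[\varphi]$ for $\varphi=B_m$ and $\varphi=G_m$.
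\end{proof}

\subsection{The solution asymptotically minimizes the energy}

\begin{lemma}\label{lem:min}
$\liminf_{t\to\infty}(\ti{\mathcal E}-\mathcal E)\ge0$.
\end{lemma}

\begin{proof}
{\it Step 1.} We move the edge to $\hat\ga=\ga+2r$, with $r$ from Lemma~\ref{lem:edge}. The Riesz measure of $h$ in $D^3$ lives on $[E_0,\ga]$, where $f_\ga$ and $f_{\hat\ga}$ vanish. So Green's formula gives
\[
\iint\pa_\ga\Psi_\ga\,h\,dA=0,\qquad\iint(\pa_\ga\Psi)_{\hat\ga}\,h\,dA=\int\sigma_{\hat\ga}h\,dx\le0 .
\]
With \eqref{L1} this yields
\be\label{shift}
\Phi_\ga(U)\ge\Phi_{\hat\ga}(U)-C\eps rL .
\ee

{\it Step 2.} We remove a neighborhood of the edge. Let $X=[E_0,\beta-\delta]$ in the inner case and $X=\emptyset$ in the front case. The $\sigma_{\hat\ga}$-mass of $X'=[E_0,\hat\ga]\setminus X$ is $O(\sqrt{r(l+r)})$. By $UV=G_n$, \eqref{herg}, \eqref{Vup}, and Lemma~\ref{lem:k},
\[
\log|U(x+\I t^{-4})|\ge-Ctr^{3/2}(l+r)^{-1/2}-C\log t,\qquad x\in X'.
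\]
This includes the front case, where $l\le r$ and $\eps\le tr$. When we replace $x+\I t^{-4}$ by $x$, each of the $O(t)$ zeros changes $\int_{X'}\sigma_{\hat\ga}\log|U|$ by $O(t^{-2})$, and the zero-free factor changes it by $O(t^{-3})$. Using \eqref{shift} and \eqref{Phi} we arrive at
\[
Y\le\hat Y+C\big(tr^2+\eps rL+\sqrt r\log t\big),
\]
where
\[
\hat Y=-\int_X\sigma_{\hat\ga}\log|U|\,dx-\frac12\int\sigma_\ga\log w\,dx+\chi f_{\hat\ga}(z)+\int_{-\infty}^{E_0}(Nf_\ga'-N_+f_{\hat\ga}')\,dx .
\]
Here $z$ is the zero from Lemma~\ref{lem:edge}; the term is absent if there is none. The integral of the error over $\ga$ tends to zero, by \eqref{r}, \eqref{scales}, and the Cauchy--Schwarz inequality. On $X$ we have
\be\label{logU}
-2\log|U|=\log\mu_\tau'+\log\frac{\pi|\tau+M_+|^2}{\im\tau}.
\ee
With $\tau=\I$, Lemma~\ref{lem:car} shows that the first term of $\hat Y$ is bounded above. Hence $\hat Y$ is bounded above by a fixed integrable function of $\ga$. Recall also that $\ti Y\ge-C$.

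{\it Step 3.} Take any sequence of times tending to infinity. By \eqref{loc} we may assume that, for a.e.\ $\ga$, the perturbation $v$ tends to zero at each site $n_\ga+j$. Fix such a $\ga\in(E_0,E_1)$ with $\sigma_\ga\log w\in L^1$. We claim that
\be\label{pw}
\liminf(\ti Y-\hat Y)\ge0 .
\ee
Passing to a subsequence, we may assume that the coefficients of $H$, shifted by $n_\ga$, converge at every site. Those of $\ti H$ have the same limit. So $M_\pm$ and $\ti M_\pm$ converge to the same functions $M^\infty_\pm$. We compare the three terms of \eqref{Y} for $\ti H$ with those of $\hat Y$.

Let
\[
\mathcal J=\frac12\int\sigma_\ga\log\frac{\pi|M_-^\infty+M_+^\infty|^2}{\im M_-^\infty}\,dx\in(-\infty,\infty].
\]
Since $\pi\ti U^2\ti w=\im\ti M_-\,|\ti G_n|^2$ on $I_-$, Lemma~\ref{lem:cont} shows that the first term of $\ti Y$ has lower limit at least $\mathcal J$.

For $\hat Y$, split $(E_0,\ga)$ into finitely many measurable sets and use \eqref{logU} with a different $\tau_i$ on each. We have $\sigma_{\hat\ga}\mathbf 1_X\to\sigma_\ga$ in $L^{3/2}$. By Lemma~\ref{lem:car}, every weak limit of $\mu_{\tau_i}|_X$ has density $w$ on $(E_0,\ga)$. With the best choice of the sets, Lemma~\ref{lem:cont} shows that the first two terms of $\hat Y$ together have upper limit at most
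\[
\frac12\int\sigma_\ga\min_i\log\frac{\pi|\tau_i+M_+^\infty|^2}{\im\tau_i}\,dx .
\]
Let the $\tau_i$ exhaust a dense subset of the upper half-plane. By monotone convergence the minimum becomes the infimum over all $\tau$. The choice $\tau=M_-^\infty(x)$ bounds the result by $\mathcal J$.

Next, we may assume that $z$ is absent or converges. If its limit is $\ga$, then $f_{\hat\ga}(z)\to0$. If its limit is $z_\infty>\ga$, then $M_+^\infty$ has a point mass at $z_\infty$, by Lemma~\ref{lem:edge}. So $\ti H_{>n_\ga}$ has an eigenvalue tending to $z_\infty$, and the second term of $\ti Y$ has lower limit at least $\chi f_\ga(z_\infty)$.

Finally, Lemma~\ref{lem:sol} and the min-max principle give $N_+(x)\to N(x)$ for a.e.\ $x<E_0$. Thus the last term of $\hat Y$ tends to zero, while that of $\ti Y$ is nonnegative. This proves \eqref{pw}; if $\mathcal J=\infty$, we use that $\hat Y$ is bounded above.

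{\it Step 4.} By Steps 2 and 3 and Fatou's lemma, $\liminf\int(\ti Y-Y)\,d\ga\ge0$. Since $A_t$ avoids the solitons, $\|(\ti H-H)\psi_j\|\to0$ for each $j$. So each $\la_j$ is a limit of eigenvalues of $\ti H$. The two sums in $\mathcal E$ have nonnegative terms, and Fatou's lemma applies to them as well.
\end{proof}

\begin{lemma}\label{lem:grad}
For every $p$ holomorphic in $D^3$ and continuous on $\ol{D^3}$,
\[
\sum_{m\in A_t}\big(|\Lambda_m[G_m]|^2+|\Lambda_m[B_m]|^2\big)\to0 .
\]
The same is true if $p=p_{m,t}$ depends on $m$ and $t$ and is holomorphic and uniformly bounded in a fixed neighborhood of $\ol{D^3}$.
\end{lemma}

\begin{proof}
First let $p$ be positive on the real axis. Suppose that the sum exceeds $\theta^2>0$ along a sequence of times. Choose $v$ of norm $\kappa$ in the direction of $(\Lambda_m[B_m],\Lambda_m[G_m])_{m\in A_t}$. Lemmas~\ref{lem:var} and \ref{lem:min} give $0\le-\kappa\theta+C\kappa^2$, which is false for small $\kappa$. General $p$ follow by linearity.

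Along any sequence of times, the maps $p\mapsto(\Lambda_m[B_m],\Lambda_m[G_m])_{m\in A_t}$ are bounded operators into $\ell^2$ which tend to zero strongly. By the Banach--Steinhaus theorem they do so uniformly on compact sets. Apply this to the functions $(z-\la)^{-1}$, with $z$ on a curve around $\ol{D^3}$, and represent $p_{m,t}$ by Cauchy's formula.
\end{proof}

\section{Asymptotics of the solution in the whole half-plane}

We return to arbitrary $n\in\Z$ and take $R$ and $c_j$ at $\xi=n/t$. Replacing $n$ by $n+1$ changes them by $O(1/t)$, and only for $O(t)$ values of $n$. Such changes tend to zero in $\ell^2$ and will be ignored. Put
\[
d_n=c_1-b(n),\qquad P_n(\la)=\la^2-c_1\la+c_2+2a(n)^2 .
\]
Expanding the resolvent at infinity, we find
\be\label{exp}
\begin{aligned}
R^{1/2}G_n&=-(\la-d_n)-Q_1(n)\la^{-1}+\dots,\\
R^{1/2}B_n&=-P_n-Q_2(n)\la^{-1}-\big(Q_3(n)+2a(n)^2(Q_1(n)+Q_1(n+1))\big)\la^{-2}+\dots
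\end{aligned}
\ee
Let $K$ be a compact set outside $\ol{D^3}\cup\ol{D^3_+}$. At $z\in K$, the part of $R^{1/2}G_n$ which vanishes at infinity is a Cauchy integral over $\pa D^2\cup\pa D^2_+$. The integral over $\pa D^2$ is $\Lambda_n[G_n]$ with
\[
p(\la)=\frac{\sqrt{(\la-\ga_1(n/t))(\la-E_3)}}{z-\la}.
\]
Lemma~\ref{lem:grad} applies to it, with $z$ allowed to depend on $n$ and $t$. The integral over $\pa D^2_+$ is treated by the reflection \eqref{refl}, and the same argument works for $B_n$. Consequently,
\be\label{green}
\sum_{n\in A_t}\sup_K\Big(|R^{1/2}G_n+\la-d_n|^2+|R^{1/2}B_n+P_n|^2\Big)\to0 .
\ee
This extends to infinite sets $A_t$, since it holds for every choice of finite subsets. Taking for $K$ a large circle and using \eqref{exp} and Lemma~\ref{lem:sol}, we arrive at our main result.

\begin{theorem}\label{thm1}
Let
\begin{enumerate}[1.]
\item $\{a(n,t),b(n,t)\}$ be the solution of \eqref{tl}--\eqref{bands};
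\item $Q(n,t)$ be given by \eqref{Q} with $\xi=n/t$;
\item $A_t\subset\Z$ be sets which avoid the solitons.
\end{enumerate}
Then
\[
\lim_{t\to\infty}\sum_{n\in A_t}|Q(n,t)|^2=0 .
\]
If there is no discrete spectrum, one can take $A_t=\Z$. One can always take for $A_t$ the closed modulation regions, $n/t\in[\xi_{cr,1},\xi_{cr,1}']\cup[\xi_{cr}',\xi_{cr}]$.
\end{theorem}

To pass to distances we recall some facts from \cite[Ch.~8]{tjac}. Let $E$ consist of two disjoint nondegenerate intervals, and let $R_E$ be the monic quartic vanishing at their endpoints. The isospectral torus $\mathcal T(E)$ is the set of reflectionless Jacobi operators with spectrum $E$. For these operators $R_E^{1/2}G_n=-(\la-d_n)$, $R_E^{1/2}B_n=-P_n$, and
\[
R_E=P_n^2-4a(n)^2(\la-d_n)(\la-d_{n+1}).
\]
In particular $Q=0$. The map to $(d_0,P_0(d_0))$ identifies $\mathcal T(E)$ with the points $(d,\pm\sqrt{R_E(d)})$, where $d$ lies in the closed gap. The coefficients at each site depend smoothly on this point and on the band edges. Fix a window size $N$ and put
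\[
\mathsf d(n,t;E)=\min_{\{\hat a,\hat b\}\in\mathcal T(E)}\ \max_{|j|\le N}\big(|a(n+j,t)-\hat a(j)|+|b(n+j,t)-\hat b(j)|\big).
\]

\begin{theorem}\label{thm2}
Under the assumptions of Theorem~\ref{thm1} the following holds as $t\to\infty$.
\begin{enumerate}[(i)]
\item There are two band sets $\hat E(n,t)$ such that, for any norm on quartics,
\[
\sum_{n\in A_t}\Big(\mathsf d(n,t;\hat E(n,t))^2+\|R_{\hat E(n,t)}-R\|^2\Big)\to0 .
\]
\item For every compact interval $J\subset(\xi_{cr,1},\xi_{cr})$,
\[
\sum_{n\in A_t,\ n/t\in J}\mathsf d\big(n,t;E(n/t)\big)^2\to0 .
\]
\item For every $\theta>0$,
\[
\sum_{n\in A_t,\ n/t\ge\xi_{cr}+\theta}\big(|a(n,t)-a_+|^2+|b(n,t)-b_+|^2\big)\to0,
\]
and likewise with $a_-,b_-$ for $n/t\le\xi_{cr,1}-\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{refl} we may assume $n/t\ge\xi_{cr,1}'$, so that the right band is $I_+$. Let $K$ consist of a large circle and of two curves around $\ol{D^3}$ and $\ol{D^3_+}$. Let $e=e(n,t)$ be the largest error in \eqref{green}, without the squares, at the sites $n+j$, $|j|\le N+2$, with $R$ taken at $n/t$. Then $\sum_{A_t}e^2\to0$, and $Q=O(e)$ on the window. A direct computation gives
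\be\label{Rhat}
\hat R:=P_n^2-4a(n)^2(\la-d_n)(\la-d_{n+1})=R-2Q_2(\la-c_1)-2Q_3 .
\ee
Since $R$ stays away from perfect squares, $a\ge c$ on the window.

Let $\Pi_-$ and $\Pi_+$ be the spectral projections of $H(t)$ onto $D^3$ and $D^3_+$. Integrating \eqref{green} around these rectangles, we see that their blocks at the sites $n,n+1$ are
\be\label{block}
\pm\int\mathbf M(x)\,dm_\pm(x)+O(e),\qquad\mathbf M(x)=\begin{pmatrix}x-d_n&P_n(x)/2a(n)\\P_n(x)/2a(n)&x-d_{n+1}\end{pmatrix}.
\ee
Here $dm_\pm=dx/(\pi\sqrt{|R|})$ on the corresponding band of $E(n/t)$, which becomes a point mass if the band degenerates. These measures have mass $\asymp1$. Both blocks are positive semidefinite. So, up to $O(e)$, the points $d_n,d_{n+1}$ lie between the barycenters of $m_-$ and $m_+$.

We claim that, after changing $d_n,d_{n+1}$ by $O(e)$, the quartic $\hat R$ has four simple real zeros and $d_n,d_{n+1}$ lie in its closed gap. Note that $\hat R\ge0$ at both points. If the width $l$ of the left band is bounded below, the claim follows from \eqref{Rhat} without any change.

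Now let $l$ be small and let $x_0$ be the midpoint of the left band. The first two moments of $m_-$ about $x_0$ are $O(l^2)$, so $-\mathbf M(x_0)\ge-C(e+l^2)$ by \eqref{block}. Also
\[
4a(n)^2\det\mathbf M(x_0)=-\hat R(x_0)\ge cl^2-Ce .
\]
If $l^2>C_3e$ with $C_3$ large, these two bounds force $-\mathbf M(x_0)$ to be positive definite. Otherwise we make it so by increasing $d_n,d_{n+1}$ by $O(e)$ (by an arbitrarily small amount if $e=0$). In both cases $\hat R(x_0)<0$ and $d_n,d_{n+1}>x_0$. As $\hat R$ is positive in the middle of the gap and negative in the middle of $I_+$, the claim follows.

Put $\hat E=\{\hat R\le0\}$. The operator in $\mathcal T(\hat E)$ given by $(d_n,P_n(d_n))$ reproduces $a(n)$, $b(n)$, $b(n+1)$ up to $O(e)$. It satisfies $Q_1=Q_2=0$ with constants within $O(e)$ of the $c_j$. Since $a\ge c$, these two equations determine the neighboring coefficients successively and in a Lipschitz manner. This proves (i). For $n/t\in J$ the zeros of $R$ are uniformly simple, so the edges of $\hat E$ are within $O(e)$ of those of $E(n/t)$. This proves (ii).

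For (iii) let $n_0=\lceil t\xi_{cr}\rceil$ and $n\ge(\xi_{cr}+\theta)t$. On $\pa D^2$ we have
\[
\Big|\frac{U(n)}{U(n_0)}\Big|=\Big|\frac{G(\la,n_0,n)}{G_{n_0}}\Big|\lesssim|y|^{-1}\E^{-c(n-n_0)} .
\]
For $\xi=\xi_{cr}$ the function $h$ is harmonic in $D^3$. So Lemma~\ref{lem:LL} and the maximum principle give
\[
\log|U(x,n)|\le th(x)+o(t)-c(n-n_0)\qquad\text{in }D^1 .
\]
If $\theta'>0$ is small, the right side is at most $-\frac c2(n-n_0)$ for $x\ge E_0-\theta'$. Only finitely many eigenvalues lie below $E_0-\theta'$, and $A_t$ avoids their solitons. Hence the sum of $\Pi_-(n,n)$ over the set in (iii) tends to zero. By \eqref{block}, $|b(n)-b_+|=|d_n-E_0|\lesssim\Pi_-(n,n)+e$. Finally $Q_2=2a(n)^2(b(n)+b(n+1)-c_1)-2a_+^2(2b_+-c_1)$, where $2b_+-c_1=b_+-E_0\ne0$. This gives the claim for $a(n)$.
\end{proof}

\begin{remark}\label{rem}
The Toda flow preserves square summability of the tails in both directions of time \cite{te}. So if the sums in (iii) are finite at one time, for a set $A_t$ with finite complement, then \eqref{ini} holds. In this sense the class of initial data cannot be enlarged.
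\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:g}}\label{app}

The point $\nu$ is the mean of $\la$ over $(\ga,E_2)$ with the weight $(\la-\ga)|R|^{-1/2}$. It is therefore continuous in $\ga\in[E_0,E_1]$ and lies strictly inside the gap. Compactness gives $\ga+c\le\nu\le E_2-c$. The signs of $h$ follow from those of $g'$.

Insert $\nu=\frac12(E_0+E_2+E_3-\ga)-\xi$ into the gap condition and differentiate. For $\ga>E_0$ this gives
\[
\frac{d\xi}{d\ga}=-\frac{\nu-\ga}2\,\int_\ga^{E_2}\frac{d\la}{\sqrt R}\ \Big(\int_\ga^{E_2}\frac{(\la-\ga)\,d\la}{\sqrt R}\Big)^{-1}\le-c .
\]
Moreover, $\pa_\xi g'=\big((\la-\ga)\pa_\xi\nu+\frac12(\la-\nu)\pa_\xi\ga\big)R^{-1/2}$ and $\pa_\xi\nu+\frac12\pa_\xi\ga=-1$. So $-\pa_\xi g'$ is a monic linear polynomial divided by $R^{1/2}$, and its integral over the gap vanishes. This characterizes the Green function.

Finally, let $\nu$ belong to $\ga=E_1$ and let $\nu_1\in(E_1,E_2)$ be its counterpart for $\ga_1=E_2$. Then $\xi_{cr}'-\xi_{cr,1}'=(E_2-E_1)-(\nu-\nu_1)>0$. \qed

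\end{document}
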